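\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,euscript,amsmath,amsthm,booktabs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eS}{{\EuScript S}}
\newcommand{\ga}{\gamma}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Da}{\Delta}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\vse}{\hfill$\blacksquare$\medskip}
\newcommand{\dok}{\noindent{\bf Proof.}\ }
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\title{A Self-Similar Jordan Arc with Five Pieces and without OSC.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A system $\eS=\{S_1,\dots,S_m\}$ of contraction similarities satisfies the {\it open set condition} (OSC) if there is a nonempty open set $W$ whose images $S_i(W)$ are disjoint subsets of $W$. An old question is whether OSC must hold when the pieces $S_i(K)$ of the attractor $K$ barely touch, for instance under the {\it one-point intersection property}: any two different pieces have at most one common point.

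For connected attractors in the plane the answer is positive, by a theorem of C.~Bandt and H.~Rao \cite{BR}. In 2015 K.~Kamalutdinov, A.~Tetenov and D.~Vaulin \cite{KTV} showed that in space it is negative even for arcs. The later counterexamples \cite{KT,AKT,SX} are disconnected subsets of the line, and we know of no other proof for arcs.

We give a short proof of the theorem of \cite{KTV}, with five maps in place of the 24 or more used there.

\begin{thm}\label{main}
One can find five contraction similarities $S_1,\dots,S_5$ of $\rr^3$ such that:\\
(1) OSC fails for the system $\eS=\{S_1,\dots,S_5\}$;\\
(2) $\eS$ has the one-point intersection property;\\
(3) the attractor of $\eS$ is a Jordan arc.
\end{thm}

Besides the contraction principle and Baire's theorem, the proof rests on two elementary statements.

The first concerns {\bf common fixed points}. It is our way of breaking OSC, and is proved in Section 4.

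\begin{prop}\label{commute}
If similarities $f,g$ of $\rr^3$ have a common fixed point, then $(gf^n)^{-1}f^ng\to\Id$ along some sequence $n\to\infty$.
\end{prop}

The second is the classical {\bf theorem of Kronecker} \cite[Theorem 442]{HW}.

\begin{thm}\label{kron}
If $1,a,b$ are linearly independent over $\mathbb Q$, then every point of $\rr^2/\mathbb Z^2$ is the limit of $(na,nb)$ along some sequence of integers $n\to+\infty$.
\end{thm}

Several ideas come from earlier work. From \cite{KTV} we take a zipper enclosed in a bicone, a twisted end map, a movable vertex as the parameter, and the removal of self-intersections by a displacement estimate and general position. The last is a form of the transversality method \cite{PS}. Disproving OSC by maps $S_\bj^{-1}S_\bi$ close to the identity goes back to \cite{BG}, and doing so through recurrent addresses of overlap points to \cite{BR}. For transversal families on the line, it is shown in \cite{PSS} that overlaps typically destroy OSC, and in \cite{SX} that a small perturbation of an overlap gives a point with infinitely many addresses. Our Lemma \ref{noosc} is in the same spirit. All that we need from these papers is proved below.

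\section{The plan of the construction.}

We use zippers \cite{ATK} with five maps and zero signature. Such a {\em zipper} with vertices $z_0,\dots,z_5$ is a system of contraction similarities satisfying $S_i(z_0)=z_{i-1}$ and $S_i(z_5)=z_i$.

Replacing a path $\fy$ from $z_0$ to $z_5$ by the concatenation of $S_1\fy,\dots,S_5\fy$ is a contraction in the uniform metric. Its fixed point is the {\em linear parametrization}, a continuous map $\fy:[0,1]\to\rr^3$ with
$$\fy(0)=z_0,\quad \fy(1)=z_5,\quad \fy\circ T_i=S_i\circ\fy,\qquad\mbox{where } T_i(t)=\frac{t+i-1}{5}.$$
The image $\ga$ of $\fy$ is the attractor. We write $\ga_i=S_i(\ga)$, and $S_\bi=S_{i_1}\cdots S_{i_N}$, $T_\bi=T_{i_1}\cdots T_{i_N}$ for a multiindex $\bi=i_1\dots i_N$.

\medskip

We will construct zippers $\eS_\xi$ with $z_0=0$ and parametrizations $\fy_\xi$, depending continuously on a point $\xi$ of a nonempty open set $D\subset\rr^3$. The parameter is omitted when it is clear. The relative position of $\ga_2$ and $\ga_3$ is described by the functions
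$$F_{s,t}(\xi)=S_3^\xi\fy_\xi(t)-S_2^\xi\fy_\xi(s),\qquad s,t\in[0,1].$$
For some compact set $V$ of diameter 1 and some $h>0$, the family will have the following properties on the whole of $D$.

\medskip

{\bf(A1)}\ \ The sets $V_i=S_i(V)$ lie in $V$, so that $\ga\subset V$. Also $\Lip S_i\le r_i$, where $(r_1,\dots,r_5)=(\frac12,\frac15,\frac15,\frac15,\frac13)$.

\medskip

{\bf(A2)}\ \ $V_i\cap V_j=\varnothing$ if $|i-j|>1$, and $V_i\cap V_{i+1}=\{z_i\}$ for $i=1,3,4$.

\medskip

{\bf(A3)}\ \ $\fy_\xi(t)$ is continuous in $(\xi,t)$. It equals $z_0$ only for $t=0$ and $z_5$ only for $t=1$.

\medskip

{\bf(A4)}\ \ If $\zeta\in D$, $\rho=|\fy_\zeta(t)|>0$ and $|F_{s,t}(\zeta)|\le h\rho$, then for all $\xi,\eta\in D$
$$|F_{s,t}(\xi)-F_{s,t}(\eta)-\rho(\xi-\eta)|\le\frac{\rho}{2}|\xi-\eta|.$$

{\bf(A5)}\ \ For any $\zeta\in D$ and $\ep>0$ there are $s,t$ with $|F_{s,t}(\zeta)|<\ep|\fy_\zeta(t)|$.

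\medskip

By (A2), only the pieces $\ga_2$ and $\ga_3$ can meet improperly. The inequality (A4) is used twice. It shows that for a generic $\xi$ these pieces meet only at $z_2$. Together with (A5) it also shows that for a dense set of $\xi$ they meet at a common fixed point of two maps $S_3S_\bi$ and $S_2S_\bj$. By Proposition \ref{commute}, OSC then fails for a generic $\xi$.

This is where we depart from \cite{KTV}. There, a sequence of almost coinciding subarcs is built into every zipper of the family. Keeping it while the parameter moves requires dense subgroups of $\mathbb C^*$ of a special type, a compensating rotation, and many numerical estimates. Here no coincidence is arranged in advance, and none of this is needed.

\section{The definition of the zippers $\eS_\xi$.}

From now on $h>0$ is a fixed, sufficiently small number. All constants implied by $O(\cdot)$ are absolute; in particular, they do not depend on $h$. Put $e=(1,0,0)$, $e'=(0,1,0)$ and $x^\perp=(x_2,x_3)$.

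\subsection{The vertices.}

Let $D=\{\xi\in\rr^3:\ |\xi|<h^3,\ |\xi_2|<\xi_1\}$. The table gives the vertices, together with the values of the functions $\ell_\pm(x)=x_1-\frac12\pm x_2$ used below.

\begin{center}
\begin{tabular}{l|cccccc}
\toprule
$i$ & 0 & 1 & 2 & 3 & 4 & 5\\
\midrule
$z_i$ & $0$ & $e/2$ & $e/2+he'$ & $e/2+\xi$ & $2e/3$ & $e$\\
$\ell_+(z_i)$ & $-1/2$ & $0$ & $h$ & $\xi_1+\xi_2$ & $1/6$ & $1/2$\\
$\ell_-(z_i)$ & $-1/2$ & $0$ & $-h$ & $\xi_1-\xi_2$ & $1/6$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}

Thus the polygonal line is essentially the segment $[0,e]$ with a thin spike of height $h$ at its middle. Note that $0<\xi_1\pm\xi_2<h$.

\subsection{The maps.}

For $v\ne0$ with $v_1\ge0$, let $A(v)$ be $|v|$ times the rotation which takes $e$ to $v/|v|$ and fixes the vectors orthogonal to both. In block form, with $u=v^\perp$ as a column and $E$ the $2\times2$ identity matrix,
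$$A(v)=\begin{pmatrix} v_1 & -u^T\\[1mm] u & |v|E-\dfrac{uu^T}{|v|+v_1}\end{pmatrix}.$$
This function is smooth and homogeneous of degree 1, so its derivative is bounded. Hence in the half-space $v_1>0$
\begin{equation}\label{A}
\|A(v)-A(v')\|=O(|v-v'|),\qquad (A(v)-A(v'))e=v-v'.
\end{equation}

Let $R_\theta$ be the rotation through $\theta$ about the line $\rr e$. Put $\alpha=2\pi\log_35$ and
$$S_1(x)=\tfrac12R_\alpha x,\qquad S_i(x)=z_{i-1}+A(z_i-z_{i-1})x\quad(i=2,3,4,5).$$
This is a zipper in which only $S_3$ and $S_4$ depend on $\xi$. The map $S_5$ is the homothety with centre $e$ and ratio $1/3$. The ratios of $S_1,\dots,S_5$ are
$$\tfrac12,\qquad h,\qquad h+O(h^3),\qquad \tfrac16+O(h^3),\qquad\tfrac13,$$
so they do not exceed the numbers $r_i$ of (A1).

\subsection{The bicone.}

Put $V=\{x:\ |x^\perp|\le 8h\min(x_1,1-x_1)\}$. This is a convex body of revolution with vertices $0$ and $e$. It has diameter 1 and lies within $4h$ of the segment $[0,e]$.

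\section{Verifying the properties (A1)--(A5).}

\subsection{The position of the bicones: (A1) and (A2).}

By convexity and rotational symmetry, $V_1$ and $V_5$ lie in $V$. For $i=2,3,4$ the set $V_i$ lies within $4h/5$ of the edge $[z_{i-1},z_i]$, and on this edge $\frac12\le x_1\le\frac23$ and $|x^\perp|\le h$. So $V_i$ is contained in the cylinder $\frac14\le x_1\le\frac34$, $|x^\perp|\le2h$, which lies in $V$. This proves (A1), and also shows that
\begin{equation}\label{away}
|x|\ge\tfrac14\ \mbox{ on } V_2\cup\dots\cup V_5,\qquad |x-e|\ge\tfrac14\ \mbox{ on } V_1\cup\dots\cup V_4.
\end{equation}

Let $x\in V_i\setminus\{z_{i-1},z_i\}$. The vectors $x-z_{i-1}$ and $z_i-x$ both make an angle $O(h)$ with one and the same of the vectors $e,e',-e'$. The linear parts of $\ell_\pm$ take the values $\pm1$ on these three vectors. Hence $\ell_\pm(x)$ lies strictly between $\ell_\pm(z_{i-1})$ and $\ell_\pm(z_i)$.

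By the table, $\ell_+\le0$ on $V_1$, while $\ell_+>0$ on $V_2\setminus\{z_1\}$ and on $V_3,V_4,V_5$. This gives (A2) for the pairs involving $V_1$. The function $\ell_-$ maps $V_2,V_3,V_4,V_5$ onto
$$[-h,0],\qquad[-h,\xi_1-\xi_2],\qquad[\xi_1-\xi_2,\tfrac16],\qquad[\tfrac16,\tfrac12],$$
taking the end values only at the vertices. This gives the rest of (A2).

\subsection{Moving the parameter: (A3) and (A4).}

\begin{lem}\label{disp}
Property (A3) holds, and for all $\xi,\eta,\zeta\in D$ and $t\in[0,1]$
$$|\fy_\xi(t)-\fy_\eta(t)|=O(|\xi-\eta|)\cdot\min\big(|\fy_\zeta(t)|,\,|\fy_\zeta(t)-e|\big).$$
\end{lem}

\dok By (\ref{A}), $|S_i^\xi(x)-S_i^\eta(x)|=O(|\xi-\eta|)$ for $x\in V$. So the equations $\fy\circ T_i=S_i\circ\fy$ show that $d=\max|\fy_\xi-\fy_\eta|$ satisfies $d\le d/2+O(|\xi-\eta|)$. Thus $d=O(|\xi-\eta|)$, and $\fy_\xi(t)$ is continuous in $(\xi,t)$.

At $t=0$ and $t=1$ the value $\fy_\xi(t)$ does not depend on $\xi$. If $0<t\le1$, write $t=T_1^n(t')$ with $n\ge0$ and $t'\in[\frac15,1]$. Since $S_1$ does not depend on the parameter, (\ref{away}) gives
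$$|\fy_\xi(t)-\fy_\eta(t)|\le2^{-n}d,\qquad |\fy_\zeta(t)|=2^{-n}|\fy_\zeta(t')|\ge2^{-n}/4.$$
So $\fy_\zeta(t)\neq0$ and $|\fy_\xi(t)-\fy_\eta(t)|\le4d\,|\fy_\zeta(t)|$. The same argument with $S_5$ in place of $S_1$ treats the endpoint $e$. \vse

\begin{lem}
Property (A4) holds.
\end{lem}

\dok Since $S_2(e)=S_3(0)=z_2$ and $\Lip S_3\le2h$, the hypothesis of (A4) gives
$$h|\fy_\zeta(s)-e|=|S_2\fy_\zeta(s)-z_2|\le|F_{s,t}(\zeta)|+2h\rho\le3h\rho.$$
By Lemma \ref{disp}, both $\fy_\xi(t)-\fy_\eta(t)$ and $\fy_\xi(s)-\fy_\eta(s)$ are therefore $O(\rho|\xi-\eta|)$. With $A_\xi=A(\xi-he')$ we have
\begin{align*}
F_{s,t}(\xi)-F_{s,t}(\eta)={}&(A_\xi-A_\eta)\fy_\xi(t)\\
&+A_\eta\big(\fy_\xi(t)-\fy_\eta(t)\big)-A(he')\big(\fy_\xi(s)-\fy_\eta(s)\big).
\end{align*}
The two terms in the second line are $O(h\rho|\xi-\eta|)$, because $A_\eta$ and $A(he')$ have norms at most $2h$. By Lemma \ref{disp} and the inclusion $\fy_\zeta(t)\in V$,
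$$\fy_\xi(t)=\fy_\zeta(t)+O(h^3\rho)=\rho e+O(h\rho).$$
So by (\ref{A}) the first term is $\rho(\xi-\eta)+O(h\rho|\xi-\eta|)$. For small $h$ the total error is at most $\frac\rho2|\xi-\eta|$. \vse

\subsection{The two sides of the spike: (A5).}

The idea is that $\ga_3$ winds around its axis near $z_2$ and sweeps out a cone, which contains the direction of the other side of the spike.

\begin{lem}
Property (A5) holds.
\end{lem}

\dok Fix the parameter $\zeta$ and put $w=S_3^{-1}(z_1)$. Then $|w-e|=|\zeta|/\Lip S_3=O(h^2)$, so the angle between $w$ and $e$ is $O(h^2)$. The connected set $\ga_2$ avoids $0$ and contains $z_1$ and $z_2$, which make the angles $0$ and $\arctan 2h$ with $e$. Hence some $x\in\ga_2$ makes the same angle with $e$ as $w$ does. That is, $w=\lambda R_\beta x$ for some $\lambda>0$ and $\beta\in\rr$.

The numbers $1,\log_32,\log_35$ are linearly independent over $\mathbb Q$ by unique factorization. So Theorem \ref{kron} gives a sequence of pairs of positive integers $(n,k)$ along which $3^k2^{-n}\to\lambda$ and $n\alpha\to\beta \pmod{2\pi}$. Along this sequence $3^kS_1^n(x)\to w$.

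The points $S_1^n(x)$ and $S_5^k(0)=e-3^{-k}e$ belong to $\ga$; write them as $\fy(t)$ and $\fy(s)$ respectively. Since
$$S_2\fy(s)=z_2+3^{-k}(z_1-z_2)=S_3(3^{-k}w),$$
we obtain
$$\frac{|F_{s,t}(\zeta)|}{|\fy(t)|}=\Lip S_3\cdot\frac{|3^kS_1^n(x)-w|}{|3^kS_1^n(x)|}\longrightarrow0.$$
\vse

\section{Deducing the main Theorem.}

In this section we use only (A1)--(A5). A subset of $D$ is {\em residual} if it contains a countable intersection of dense open subsets of $D$.

\subsection{A generic attractor is a Jordan arc.}

\begin{lem}\label{arc}
If $\ga_2\cap\ga_3=\{z_2\}$, then $\eS_\xi$ has the one-point intersection property and $\ga$ is a Jordan arc.
\end{lem}

\dok By (A2) and the hypothesis, $\ga_i\cap\ga_j=\varnothing$ for $|i-j|>1$, and $\ga_i\cap\ga_{i+1}=\{z_i\}$ for all $i$. It remains to show that $\fy$ is injective.

If it is not, choose by compactness $s<t$ with $\fy(s)=\fy(t)$ and $t-s$ maximal. These points do not lie in the same interval $T_i([0,1])$, since otherwise $T_i^{-1}(s),T_i^{-1}(t)$ would be such a pair with a larger difference. So $s=T_i(s')$ and $t=T_j(t')$ with $i<j$. Then $j=i+1$ and $\fy(s)=\fy(t)=z_i$, whence $\fy(s')=z_5$ and $\fy(t')=z_0$. By (A3), $s'=1$ and $t'=0$. This means $s=t$, a contradiction. \vse

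\begin{lem}\label{generic}
The set of $\xi\in D$ for which $\ga_2\cap\ga_3=\{z_2\}$ is residual.
\end{lem}

\dok Let $\Da_n$ be the set of $\xi\in D$ for which there are $s,t$ with
\begin{equation}\label{bad}
F_{s,t}(\xi)=0,\qquad|\fy_\xi(t)|\ge1/n.
\end{equation}
It is closed in $D$ by (A3) and the compactness of $[0,1]^2$. If $\xi$ lies in no $\Da_n$, then $\ga_2\cap\ga_3=\{S_3(0)\}=\{z_2\}$. So it suffices to show that each $\Da_n$ has zero volume, and hence is nowhere dense.

For multiindices $\bi,\bj$ of length $N$, let $\Da_n(\bi,\bj)$ be the set of $\xi$ for which (\ref{bad}) has a solution with $t\in T_\bi([0,1])$ and $s\in T_\bj([0,1])$. Take $\xi,\eta$ in this set, with solutions $(s,t)$ and $(s',t')$. By (A4) with $\zeta=\xi$, and then by (A1),
$$\frac{|\xi-\eta|}{2n}\le|F_{s,t}(\eta)|=|F_{s,t}(\eta)-F_{s',t'}(\eta)|\le r_\bi+r_\bj,$$
where $r_\bi=r_{i_1}\cdots r_{i_N}$. So $\Da_n(\bi,\bj)$ lies in a cube of side $2n(r_\bi+r_\bj)$, whose volume is at most $32n^3(r_\bi^3+r_\bj^3)$. Summing over $\bi$ and $\bj$, we bound the volume of $\Da_n$ by
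$$64n^3\Big(5\sum_{i=1}^5r_i^3\Big)^N=64n^3\Big(\frac58+\frac3{25}+\frac5{27}\Big)^N\le64n^3\,(0.94)^N.$$
This tends to $0$ as $N\to\infty$. \vse

\subsection{A generic system violates OSC.}

\noindent{\bf Proof of Proposition \ref{commute}.} Place the origin at the common fixed point. Then $f$ and $g$ are scalar multiples of orthogonal maps $P$ and $Q$, so
$$(gf^n)^{-1}f^ng=P^{-n}Q^{-1}P^nQ.$$
The orthogonal group is compact, so $P^n\to\Id$ along some sequence $n\to\infty$. Along it the right-hand side tends to $\Id$. \vse

\begin{lem}\label{noosc}
The set of $\xi\in D$ for which $\eS_\xi$ violates OSC is residual.
\end{lem}

\dok Let $U_n$ be the set of $\xi\in D$ for which some multiindices $\bi,\bj$ satisfy
\begin{equation}\label{near}
\max_{|x|\le n}\big|(S_2S_\bj)^{-1}S_3S_\bi(x)-x\big|<1/n.
\end{equation}
This set is open. Suppose that $\xi$ lies in every $U_n$ and that $\eS_\xi$ satisfies OSC with an open set $W$. Take $x\in W$. For large $n$, (\ref{near}) gives $S_3S_\bi(x)\in S_2S_\bj(W)$. Then $S_3(W)$ meets $S_2(W)$, which is impossible. So it suffices to show that each $U_n$ is dense.

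Take $\zeta\in D$ and any $\ep\in(0,h)$ such that the closed ball $B$ with centre $\zeta$ and radius $2\ep$ lies in $D$. By (A5) there are $s,t$ with
$$|F_{s,t}(\zeta)|<\ep\rho,\qquad\rho=|\fy_\zeta(t)|.$$
This inequality survives small changes of $s$ and $t$. Every interval $T_\bi([0,1])$ contains the fixed point of $T_\bi T_3$ and that of $T_\bi T_2$. So we may assume that $t=T_\bi T_3(t)$ and $s=T_\bj T_2(s)$ for some $\bi,\bj$.

By (A4), the map $\xi\mapsto\xi-F_{s,t}(\xi)/\rho$ has Lipschitz constant at most $1/2$, and it moves $\zeta$ by less than $\ep$. Hence it maps $B$ into itself and has a fixed point $\eta\in B$. For the parameter $\eta$ we have
$$S_3\fy(t)=S_2\fy(s),\qquad \fy(t)=S_\bi S_3\fy(t),\qquad\fy(s)=S_\bj S_2\fy(s).$$
Thus $S_3\fy(t)$ is a common fixed point of $f=S_3S_\bi$ and $g=S_2S_\bj$. For $k\ge1$ the composition $gf^k$ begins with $S_2$, and $f^kg$ begins with $S_3$. So by Proposition \ref{commute}, $\eta$ lies in every $U_n$. Since $\zeta$ is arbitrary and $\ep$ is arbitrarily small, each $U_n$ is dense. \vse

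\subsection{Proof of Theorem \ref{main}.}

By Baire's theorem, the residual sets of Lemmas \ref{generic} and \ref{noosc} have a common point $\xi$. The system $\eS_\xi$ satisfies (1) by Lemma \ref{noosc}, and it satisfies (2) and (3) by Lemma \ref{arc}. \vse

As in \cite{KTV}, the weak separation property \cite{Zer} fails as well. Indeed, for $\xi$ in all $U_n$ with $\ga_2\cap\ga_3=\{z_2\}$, the maps in (\ref{near}) tend to the identity. None of them equals it, since otherwise $\ga_2\cap\ga_3$ would contain a copy of $\ga$.

\end{document}
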